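# Large deviations and fluctuation theorems on quasi one dimensional lattices: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For random walks on quasi 1d lattices, Faggionato and Silvestri proved large deviation principles for the first-passage times and for the position. They characterized the Gallavotti–Cohen symmetry of the position rate function by an independence property. For Markov walks they showed that the symmetry holds for all rates on minimal lattices, and for almost no rates on the others. We give short proofs of these three results. The large deviation upper bound comes from one inequality, valid at all times and sites, and the classification of lattices comes from Cramer's rule. No moment assumption is needed. We also correct the criterion for goodness of the first-passage rate functions, which fails for heavy-tailed holding times.

## 1. Introduction

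A molecular motor moving along a periodic filament is often described by a random walk on a chain of copies of a finite graph, whose vertices are the conformations of the motor [KF]. Such a chain is called a *quasi 1d lattice*. For a model with two states per period, Lacoste, Lau and Mallick [LLM] found that the large deviation rate function of the position obeys the Gallavotti–Cohen (GC) symmetry $I(\vartheta)=I(-\vartheta)+c\vartheta$.

Faggionato and Silvestri [FS1] determined how general this phenomenon is. They proved large deviation principles (LDPs) for a class of regenerative walks, found a necessary and sufficient condition for the GC symmetry, and classified the lattices on which every Markov walk satisfies it. We reprove these results as Theorems 1, 2 and 3. They correspond to Theorems 1, 4 and 5 of [FS1], and the proofs also cover the abstract versions, Theorems 6 and 8 there. (We quote the arXiv version.) One clause of the first theorem is false as stated, and we prove its correct form; see Remark 3.1. The complementary results of [FS1] on the shape of $I$ and on its spectral representation are neither used nor reproved.

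The position LDP is obtained in [FS1] by the scheme of Dembo, Gantert and Zeitouni [DGZ]. This requires a detailed study of the rate functions and, for the upper bound, a recursive estimate on late returns to the origin. General LDPs for compound renewal processes are also available; see [B] and, without moment assumptions, Zamparo [Z]. The proof in [Z] rests on Cramér's theorem for the pairs (waiting time, reward). It gives the rate function as a regularized infimum, which would still have to be identified with the one below.

The almost everywhere failure of the GC symmetry is proved in [FS1] by holomorphic continuation of series over paths, the Weierstrass preparation theorem and an asymptotic expansion. The sequel [FS2] gives other proofs of sufficiency, including a condition on self-avoiding paths, and refers to [FS1] for the converse.

We close with a description of the method and of what it borrows.

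- For the upper bound we apply the exponential Chebyshev inequality and sum over the number of jumps, a standard device in renewal theory. At a fixed site the sum is an explicit Green function, and its exponential rate is exactly the required one. This replaces both the recursion and the study of the rate functions.
- For the lower bound the walk reaches its target slightly early and then makes few jumps, as in [DGZ, FS1, Z]. Regeneration makes the two events independent, so the second needs only the law of large numbers.
- The first-passage LDP and Theorem 2 are proved essentially as in [FS1], with a shorter Legendre inversion.
- For Theorem 3 we expand a determinant over self-avoiding paths. This expansion is classical [MODW] and is familiar from loop-erased random walks [M]. Cycle expansions of the tilted generator were used to study current symmetries in [AG, BC], where the symmetry is imposed on the whole characteristic polynomial. Here Theorem 2 makes a polynomial equation a necessary condition for the symmetry of $I$ itself. One explicit choice of rates shows that the equation is nontrivial.

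The only large deviation result we import is Cramér's theorem on $\mathbb R$.

## 2. Random walks on quasi 1d lattices

Let $G=(V,E)$ be a finite, strongly connected, oriented graph without loops, with two distinct marked vertices $\underline v,\overline v$. Take copies $G_n$ of $G$, $n\in\mathbb Z$, and identify the vertex $\overline v$ of $G_{n-1}$ with the vertex $\underline v$ of $G_n$. The common vertex is the *gate* $n_*$, and the resulting graph is the quasi 1d lattice $\mathcal G$.

We consider a càdlàg process $X$ that jumps along the edges of $\mathcal G$. Its laws $\mathbb P_{n_*}$, started at the gates, are translates of one another. Put $\mathbb P=\mathbb P_{0_*}$ and
$$S:=\inf\{t\ge0: X_t\in\{-1_*,1_*\}\}.$$
We make the following assumptions.

- $S<\infty$ a.s., and both $p:=\mathbb P(X_S=1_*)$ and $q:=\mathbb P(X_S=-1_*)$ are positive.
- Given $X_S=\pm1_*$, the path $(X_{S+t})_{t\ge0}$ has law $\mathbb P_{\pm1_*}$ and is independent of the path up to time $S$.

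The further assumption $\mathbb E(S)<\infty$ of [FS1] will not be needed. The *skeleton process* $X^*_t\in\mathbb Z$ is the index of the last gate visited during $[0,t]$.

A vector $r\in(0,\infty)^E$ *induces a Markov random walk* on $\mathcal G$, in which every copy of an edge $e$ has rate $r(e)$. This walk satisfies the assumptions. Moreover $S$, being the exit time of an irreducible chain from a finite set, has a finite exponential moment.

## 3. Main results

### 3.1. Large deviations

Let $T_n:=\inf\{t\ge0:X_t^*=n\}\in[0,\infty]$ and define
$$\varphi_\pm(\lambda):=\mathbb E\big(e^{\lambda T_{\pm1}}\mathbf 1(T_{\pm1}<\infty)\big),\qquad J_\pm(u):=\sup_{\lambda\in\mathbb R}\{\lambda u-\log\varphi_\pm(\lambda)\}.$$
As usual, an LDP consists of the upper bound for closed subsets of $\mathbb R$ and the lower bound for open subsets of $\mathbb R$. A rate function is *good* if its sublevel sets are compact.

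**Theorem 1.**

(i) *As $n\to\pm\infty$, $T_n/|n|$ satisfies an LDP with speed $|n|$ and convex rate function $J_\pm$. This function is good if and only if $\mathbb P(T_1<\infty)\ne\mathbb P(T_{-1}<\infty)$ and $\mathbb E(e^{\varepsilon S})<\infty$ for some $\varepsilon>0$.*

(ii) *As $t\to\infty$, $X_t^*/t$ satisfies an LDP with speed $t$ and good convex rate function*
$$I(\vartheta)=\begin{cases}\vartheta J_+(1/\vartheta)&\text{if }\vartheta>0,\\ |\vartheta|J_-(1/|\vartheta|)&\text{if }\vartheta<0,\end{cases}\qquad I(0)=\lim_{\vartheta\to0}I(\vartheta).\tag{3.1}$$

**Remark 3.1.** The goodness criterion is stated in [FS1] without the exponential moment condition. That condition is automatic for Markov walks, but cannot be dropped in general. Consider the walk on $\mathbb Z$ with $p=2/3$ and holding times independent of the steps, with $\mathbb P(S>t)=(1+t)^{-2}$. Then $\mathbb E(S)=1$, $\mathbb P(T_1<\infty)=1$ and $\mathbb P(T_{-1}<\infty)=1/2$. However, $\varphi_\pm(\lambda)=\infty$ for all $\lambda>0$, so $J_\pm$ is nonincreasing and is not good.

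### 3.2. Fluctuation theorems (Gallavotti–Cohen type symmetry)

**Theorem 2.** *For $c\in\mathbb R$ the following are equivalent:*

(i) *$I(\vartheta)=I(-\vartheta)+c\vartheta$ for all $\vartheta\in\mathbb R$;*

(ii) *$X_S^*$ and $S$ are independent, and $c=\log(q/p)$;*

(iii) *$\varphi_+=e^{-c}\varphi_-$.*

Suppose now that $(x,y)\in E$ if and only if $(y,x)\in E$. Let $\Gamma$ be the set of self-avoiding paths in $G$ from $\underline v$ to $\overline v$. The graph is called *$(\underline v,\overline v)$-minimal* if $|\Gamma|=1$. We write $\bar\gamma$ for the reversal of a path $\gamma$, and $r(\gamma)$ for the product of the rates along $\gamma$.

**Theorem 3.** *Consider the Markov random walk induced by $r\in(0,\infty)^E$.*

(i) *If $\Gamma=\{\gamma\}$, then $X^*_S$ and $S$ are independent and*
$$I(\vartheta)=I(-\vartheta)-\Delta\vartheta\quad\text{for all }\vartheta\in\mathbb R,\qquad \Delta=\log\frac{r(\gamma)}{r(\bar\gamma)}.$$

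(ii) *If $G$ is not $(\underline v,\overline v)$-minimal, then the vectors $r$ for which the GC symmetry holds with some constant lie in the zero set of a nonzero polynomial. In particular, they form a set of Lebesgue measure zero.*

## 4. Random time changes of cumulative processes

Let $(w_i,\tau_i)_{i\ge1}$ be i.i.d. vectors in $\{-1,1\}\times(0,\infty)$, with $p=\mathbb P(w_1=1)>0$ and $q=\mathbb P(w_1=-1)>0$. Set
$$W_m:=\sum_{i=1}^m w_i,\qquad \mathcal T_m:=\sum_{i=1}^m\tau_i,\qquad \nu(t):=\max\{m\ge0:\mathcal T_m\le t\},\qquad Z_t:=W_{\nu(t)}.$$
Applying the assumptions of Section 2 at the successive jumps of $X^*$, we see that its steps and holding times are i.i.d. copies of $(X_S^*,S)$. Thus $X^*$ is a process of this form. We prove Theorems 1 and 2 for an arbitrary such $Z$, with $(w_1,\tau_1)$ in place of $(X_S^*,S)$.

The first index $N$ with $W_N=n$ is a stopping time, and $T_n=\mathcal T_N$ when $N<\infty$. Hence $Z$ *regenerates* at $T_n$: given $T_n<\infty$, the process $Z_{T_n+\cdot}-n$ is a copy of $Z$ independent of the past. Since the steps are $\pm1$, for $n\geq1$ the time $T_{\pm n}$ is distributed as a sum of $n$ independent copies of $T_{\pm1}$.

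Define
$$f_\pm(\lambda):=\mathbb E\big(e^{\lambda\tau_1}\mathbf 1(w_1=\pm1)\big)\in(0,\infty].$$
The product $f_+f_-$ is nondecreasing, left-continuous by monotone convergence, and strictly increasing where finite. It equals $pq\le1/4$ at $0$ and tends to $\infty$ as $\lambda\to\infty$. So there is $\lambda_c\in[0,\infty)$ such that
$$\{4f_+f_-\le1\}=(-\infty,\lambda_c],\qquad 4f_+f_-<1\ \text{ on }(-\infty,\lambda_c).$$
Recall the generating function of the Catalan numbers, $C(x)=\sum_{k\ge0}\frac1{k+1}\binom{2k}{k}x^k$. It equals $2/(1+\sqrt{1-4x})\le 2$ for $0\le x\le1/4$ and is infinite for $x>1/4$.

**Lemma 4.1.** *We have*
$$\varphi_\pm=f_\pm\,C(f_+f_-).\tag{4.1}$$
*In particular, $\varphi_\pm$ is finite exactly on $(-\infty,\lambda_c]$, and $\varphi_+\varphi_-\le1$ there. Moreover,*
$$\log\varphi_\pm(\lambda)=\max_{u>0}\{\lambda u-J_\pm(u)\}\qquad(\lambda<\lambda_c),\tag{4.2}$$
*so that $J_\pm$ is finite at some $u>0$.*

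*Proof.* There are $\frac1{k+1}\binom{2k}k$ step sequences that first reach $\pm1$ at step $2k+1$. By independence, each contributes $f_\pm(f_+f_-)^k$ to $\varphi_\pm$. This proves (4.1), and gives $\varphi_+\varphi_-\le4f_+f_-\le1$ on $(-\infty,\lambda_c]$.

The definition of $J_\pm$ gives $\log\varphi_\pm(\lambda)\ge\lambda u-J_\pm(u)$ for every $u$. The function $\log\varphi_\pm$ is convex, and is differentiable at $\lambda<\lambda_c$. Hence equality holds for $u=(\log\varphi_\pm)'(\lambda)$, which is positive because $T_{\pm1}>0$. ∎

## 5. Proof of Theorem 1–(i)

Cramér's theorem [DZ, Theorem 2.2.3] states that the empirical means of i.i.d. real random variables $\xi_k$ satisfy an LDP with speed $n$ and rate function $u\mapsto\sup_\lambda\{\lambda u-\log\mathbb E e^{\lambda\xi_1}\}$. It requires no moment assumption.

Let $a:=\mathbb P(T_1<\infty)>0$, and let $\xi_k$ have the law of $T_1$ given $T_1<\infty$. For Borel $A\subset\mathbb R$,
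$$\mathbb P(T_n/n\in A)=a^n\,\mathbb P\big((\xi_1+\dots+\xi_n)/n\in A\big).$$
Since $\mathbb Ee^{\lambda\xi_1}=\varphi_+(\lambda)/a$, the last probability has rate function $J_++\log a$. This gives the LDP with rate function $J_+$, which is convex, lower semicontinuous and nonnegative. The case $n\to-\infty$ is symmetric.

We turn to goodness. Letting $\lambda\to-\infty$ shows that $J_\pm(u)=\infty$ for $u<0$. If $\lambda_c>0$, then $J_\pm(u)\ge\lambda_cu-\log\varphi_\pm(\lambda_c)$, so $J_\pm$ is good. If $\lambda_c=0$, then $J_\pm$ is nonincreasing and finite somewhere, so it is not good.

If $\lambda_c>0$, then $\mathbb Ee^{\lambda_c\tau_1}<\infty$ and $4pq<1$, that is, $p\ne q$. Conversely, if $\tau_1$ has an exponential moment and $p\ne q$, then $4f_+f_-$ is continuous and less than $1$ at $0$, so $\lambda_c>0$. Finally, by (4.1), the probabilities $\mathbb P(T_{\pm1}<\infty)$ equal $pC(pq)$ and $qC(pq)$. They differ exactly when $p\ne q$. ∎

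## 6. Proof of Theorem 1–(ii)

For $\lambda<\lambda_c$ consider the continuous convex function
$$\ell_\lambda(\vartheta):=\lambda+\max\{-\vartheta\log\varphi_+(\lambda),\ \vartheta\log\varphi_-(\lambda)\}.$$
Since $\varphi_+\varphi_-\le1$, it equals $\lambda-|\vartheta|\log\varphi_\pm(\lambda)$, where $\pm$ is the sign of $\vartheta$. By monotone convergence, the supremum defining $J_\pm$ can be restricted to $\lambda<\lambda_c$. Therefore
$$I(\vartheta)=\sup_{\lambda<\lambda_c}\ell_\lambda(\vartheta)\tag{6.1}$$
for $\vartheta\ne0$.

The right-hand side is convex and lower semicontinuous on $\mathbb R$. By Lemma 4.1 it is finite at a positive and at a negative point, so it is continuous at $0$. Thus the limit in (3.1) exists and (6.1) also holds at $0$. Since $\varphi_\pm(-1)<1$, there is $b>0$ such that
$$I(\vartheta)\ge\ell_{-1}(\vartheta)\ge b|\vartheta|-1\qquad(\vartheta\in\mathbb R).\tag{6.2}$$
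Hence $I$ is convex and good.

### 6.1. The lower bound

Let $O\subset\mathbb R$ be open. We must show that $\liminf_{t\to\infty} t^{-1}\log\mathbb P(Z_t/t\in O)\ge-I(\vartheta)$ for every $\vartheta\in O$. By continuity of $I$ at $0$ and by symmetry, we may assume $\vartheta>0$.

Choose $\kappa>0$ with $\kappa\,\mathbb E(\tau_1)>1$, where the expectation may be infinite. By the law of large numbers, $\mathbb P(\nu(s)\le\kappa s)\to1$ as $s\to\infty$. Fix $\delta\in(0,1/2)$, set $n:=\lfloor(1-\delta)\vartheta t\rfloor$, and consider the events
$$A_t:=\{|\vartheta T_n/n-1|<\delta\},\qquad B_t:=\{Z\text{ jumps at most }2\delta\kappa t\text{ times in }(T_n,T_n+2\delta t]\}.$$
For large $t$, on $A_t$ we have $(1-2\delta)t\le T_n\le t$. So on $A_t\cap B_t$ we have $|Z_t-n|\le2\delta\kappa t$, and
$$|Z_t/t-\vartheta|\le\delta(2\kappa+\vartheta)+1/t.$$
This implies $Z_t/t\in O$ if $\delta$ is small and $t$ is large. By regeneration at $T_n$,
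$$\mathbb P(A_t\cap B_t)=\mathbb P(A_t)\,\mathbb P\big(\nu(2\delta t)\le2\delta\kappa t\big)=\mathbb P(A_t)(1-o(1)).$$
Item (i) now gives
$$\liminf_{t\to\infty}\frac1t\log\mathbb P(Z_t/t\in O)\ge-(1-\delta)\vartheta J_+(1/\vartheta)\ge-I(\vartheta).$$

### 6.2. The upper bound

**Lemma 6.1.** *For each $\lambda<\lambda_c$ there is $K_\lambda<\infty$ such that*
$$\mathbb P(Z_t=n)\le K_\lambda\,e^{-t\ell_\lambda(n/t)}\qquad\text{for all }t>0,\ n\in\mathbb Z.$$

*Proof.* We omit the argument $\lambda$ of $f_\pm$ and $\varphi_\pm$. On $\{\nu(t)=m\}$ we have $0\le t-\mathcal T_m<\tau_{m+1}$. Hence, whatever the sign of $\lambda$,
$$e^{\lambda t}\le e^{\lambda\mathcal T_m}(1+e^{\lambda\tau_{m+1}}).$$
Since $\tau_{m+1}$ is independent of $(W_m,\mathcal T_m)$, summing over $m$ gives
$$e^{\lambda t}\,\mathbb P(Z_t=n)\le(1+f_++f_-)\,g(n),\qquad g(n):=\sum_{m\ge0}\mathbb E\big(e^{\lambda\mathcal T_m}\mathbf 1(W_m=n)\big).$$
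Regeneration at $T_n$ gives $g(n)=\varphi_\pm^{|n|}g(0)$, where $\pm$ is the sign of $n$. Counting the step sequences that end at $0$, we find
$$g(0)=\sum_{k\ge0}\binom{2k}k(f_+f_-)^k\le\frac1{1-4f_+f_-}<\infty .$$
As $e^{-\lambda t}\varphi_\pm^{|n|}=e^{-t\ell_\lambda(n/t)}$, the lemma follows. ∎

Let $F\subset\mathbb R$ be closed, and fix real numbers $\alpha<\inf_FI$ and $L>0$. By (6.1), every point of $F$ has a bounded neighbourhood on which some $\ell_\lambda$ exceeds $\alpha$. Finitely many of these neighbourhoods cover $F\cap[-L,L]$, and each contains $O(t)$ points of the form $n/t$. For $|n|>Lt$ we use Lemma 6.1 with $\lambda=-1$ and sum the geometric series given by (6.2). Altogether,
$$\mathbb P(Z_t/t\in F)\le O(t)\,e^{-\alpha t}+O\big(e^{(1-bL)t}\big).$$
Thus $\limsup_{t\to\infty}t^{-1}\log\mathbb P(Z_t/t\in F)\le\max\{-\alpha,1-bL\}$. Letting $L\to\infty$ and $\alpha\uparrow\inf_FI$ completes the proof. ∎

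## 7. Proof of Theorem 2 (Gallavotti–Cohen type symmetry)

Item (i) is trivial at $\vartheta=0$ and is unchanged under $\vartheta\mapsto-\vartheta$. By (3.1), it says exactly that $J_+=J_-+c$ on $(0,\infty)$. In particular, (iii) implies (i).

Assume (i). By (4.2), $\varphi_+=e^{-c}\varphi_-$ on $(-\infty,0)$. By (4.1), this means that
$$f_+(\lambda)=e^{-c}f_-(\lambda)\qquad\text{for all }\lambda<0.\tag{7.1}$$
A finite measure on $(0,\infty)$ is determined by its Laplace transform. So (7.1) implies
$$\mathbb P(\tau_1\in\cdot\,,\,w_1=1)=e^{-c}\,\mathbb P(\tau_1\in\cdot\,,\,w_1=-1).$$
Comparing total masses gives $e^{-c}=p/q$. The two conditional laws of $\tau_1$ given $w_1$ then coincide, which is (ii).

Finally, (ii) gives $f_+=e^{-c}f_-$ on all of $\mathbb R$, and (iii) follows from (4.1). ∎

The proof shows that (7.1) is also equivalent to (i)–(iii).

## 8. Proof of Theorem 3 (GC type symmetry for Markov random walks)

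Set $r(x,y)=0$ when $(x,y)$ is not an edge, and let $U:=V\setminus\{\underline v,\overline v\}$. For $A\subset U$, let $D_A(\lambda)$ be the determinant of the $A\times A$ matrix with entries
$$M_{xx}=\sum_{y}r(x,y)-\lambda,\qquad M_{xy}=-r(x,y)\quad(x\ne y).\tag{8.1}$$
The sum runs over all neighbours of $x$, and $D_\emptyset=1$. Define
$$P_+(\lambda):=\sum_{\gamma\in\Gamma}r(\gamma)\,D_{U\setminus\gamma}(\lambda),\qquad P_-(\lambda):=\sum_{\gamma\in\Gamma}r(\bar\gamma)\,D_{U\setminus\gamma}(\lambda).$$
These are polynomials in $\lambda$ and the rates.

**Lemma 8.1.** *For $r\in(0,\infty)^E$ and $\lambda<0$, we have $P_\pm(\lambda)\neq0$ and*
$$f_+(\lambda)/f_-(\lambda)=P_+(\lambda)/P_-(\lambda).$$

*Proof.* Let $B$ be the set of vertices of $\mathcal G$ strictly between $-1_*$ and $1_*$. It consists of $0_*$ and two copies of $U$, with no edge between the two copies. Let $M$ be the $B\times B$ matrix (8.1) built from the rates on $\mathcal G$. It is strictly diagonally dominant, hence invertible.

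Conditioning on the first jump shows that $h(x):=\mathbb E_x\big(e^{\lambda S}\mathbf 1(X_S=1_*)\big)$, $x\in B$, solves $Mh=r(\cdot,1_*)$. Since $h(0_*)=f_+(\lambda)$, Cramer's rule gives
$$f_+(\lambda)\det M=\det M',$$
where $M'$ is $M$ with column $0_*$ replaced by $r(\cdot,1_*)$.

Expand $\det M'$ over permutations, and group these according to the cycle $(x_0=0_*,x_1,\dots,x_k)$ containing $0_*$, where $k\ge0$. Including its sign, this cycle contributes
$$(-1)^k\prod_{i=0}^{k-1}\big(-r(x_i,x_{i+1})\big)\cdot r(x_k,1_*)=\prod_{i=0}^{k-1}r(x_i,x_{i+1})\cdot r(x_k,1_*).$$
This vanishes unless $(x_0,\dots,x_k,1_*)$ is a self-avoiding path in $\mathcal G$. Such a path stays in $G_0$, so it is the copy of some $\gamma\in\Gamma$, and the contribution is then $r(\gamma)$.

The sum over permutations of the remaining vertices is the principal minor of $M$ on those vertices. The corresponding matrix is block diagonal, with determinant $D_UD_{U\setminus\gamma}$. Hence $f_+\det M=D_UP_+$.

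The self-avoiding paths from $0_*$ to $-1_*$ are the copies in $G_{-1}$ of the paths $\bar\gamma$, $\gamma\in\Gamma$. The same computation therefore gives $f_-\det M=D_UP_-$. Since $f_\pm\det M\neq0$, we can divide the two identities. ∎

*Proof of Theorem 3–(i).* If $\Gamma=\{\gamma\}$, the lemma gives $f_+/f_-=r(\gamma)/r(\bar\gamma)=e^\Delta$ on $(-\infty,0)$. This is (7.1) with $c=-\Delta$, and Theorem 2 applies. ∎

*Proof of Theorem 3–(ii).* By (7.1) and Lemma 8.1, the GC symmetry forces $r$ to be a zero of the polynomial
$$Q(r):=P_+(-1)P_-(-2)-P_+(-2)P_-(-1).$$
The zero set of a nonzero polynomial is Lebesgue null, by Fubini's theorem and induction on the number of variables. So it suffices to find one $r\in\mathbb R^E$ with $Q(r)\ne0$. In particular, we may set some rates to zero.

Take distinct $\gamma,\eta\in\Gamma$. Let $x$ be the last vertex of their common initial segment, and let $y$ be the next vertex of $\eta$ that lies on $\gamma$. Since $\eta$ is self-avoiding, $y$ comes after $x$ on $\gamma$. Let $\gamma'\in\Gamma$ follow $\eta$ up to $y$ and $\gamma$ afterwards.

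The paths $\gamma$ and $\gamma'$ differ only in two internally disjoint arcs from $x$ to $y$. Let $i$ and $j$ be the numbers of interior vertices of the arcs of $\gamma$ and $\gamma'$, respectively. The arcs begin with different steps, so $i+j\ge1$. As an unoriented graph, $\gamma\cup\gamma'$ is a cycle with two possibly trivial tails, so it contains no other element of $\Gamma$.

Give rate $1$ to the oriented edges of $\gamma$, rate $2$ to those of $\bar\gamma'$, and rate $0$ to all others. The first two sets of edges are disjoint, and $r(\gamma')=r(\bar\gamma)=0$. Hence only $\gamma$ contributes to $P_+$, and only $\gamma'$ to $P_-$.

Let $m$ be the number of vertices outside $\gamma\cup\gamma'$. The set $U\setminus\gamma$ consists of these $m$ vertices, which have total jump rate $0$, and of the $j$ interior vertices of the arc of $\gamma'$. Each of the latter jumps only to its predecessor on the arc, at rate $2$. Ordering the vertices along the arc makes the matrix (8.1) triangular. The same holds on $U\setminus\gamma'$, with $i$ vertices of jump rate $1$. Therefore
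$$P_+(\lambda)=(2-\lambda)^j(-\lambda)^m,\qquad P_-(\lambda)=r(\bar\gamma')\,(1-\lambda)^i(-\lambda)^m,$$
and
$$Q(r)=2^m\,r(\bar\gamma')\,\big(3^{\,i+j}-2^{\,i+2j}\big).$$
This is nonzero because $i+j\ge1$. ∎
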